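# The 3k−4 theorem modulo a prime up to density 1/19

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be prime and let $A\subset\mathbb Z/p\mathbb Z$ satisfy $|A+A|\le 3|A|-4$ and $|A|\le p/19$. We prove that $A$ lies in an arithmetic progression with at most $|A+A|-|A|+1$ terms. Under this optimal doubling hypothesis, the conclusion was previously known only for densities up to about $10^{-215}$. More generally, we prove the $3k-4$ conjecture modulo $p$ for two sets of arbitrary sizes whenever $|A+B|-|A|-|B|+3\le p/19$.

## 1. Introduction

Throughout, $p$ is a prime, $G=\mathbb Z/p\mathbb Z$, and "progression" means arithmetic progression.

Freiman's $3k-4$ theorem states that a finite set $A\subset\mathbb Z$ with $|A+A|\le 3|A|-4$ lies in a progression with at most $|A+A|-|A|+1$ terms. The same is conjectured in $G$, provided $A+A$ does not fill too much of the group. It is known under each of the following pairs of hypotheses, where $k=|A|$.

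| Authors | Bound on $\lvert A+A\rvert$ | Bound on $k/p$ |
|---|---|---|
| Freiman [5] | $2.4k-3$ | $1/35$ |
| Rødseth [15] | $2.4k-3$ | $1/10.7$ |
| Candela, Serra, Spiegel [4] | $2.48k-7$ | $10^{-10}$ |
| Lev, Shkredov [13] ($k>100$) | $2.59k-3$ | $0.0045$ |
| Lev, Serra [12] ($k\ge10$) | $2.7652k-3$ | $1.25\cdot10^{-6}$ |
| Green, Ruzsa [6] | $3k-4$ | $96^{-108}$ |

We obtain the optimal doubling bound together with a larger density than in each of the last four rows.

**Theorem 1.** *Let $A\subset G$ satisfy $|A+A|\le 3|A|-4$ and $|A|\le p/19$. Then $A$ lies in a progression with at most $|A+A|-|A|+1$ terms, and $A+A$ contains a progression with the same difference and at least $2|A|-1$ terms. The same holds with $A-A$ in place of $A+A$ throughout.*

There is also a conjecture for distinct summands [8, Conjecture 1.2]. Write $|A+B|=|A|+|B|+r$, where $|A|\ge|B|$. The principal results that allow large sets are the following.

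- Serra and Zémor [16] proved the conjecture for $A=B$, $r\le 0.0001|A|$ and large $p$.
- Candela, González-Sánchez and Grynkiewicz [3] proved it for $A=B$, $r+3\le0.1368|A|$ and $|A+A|\le 3p/4$.
- Grynkiewicz [8] proved it for $r+3\le 0.01|B|$, and also for $r+3\le0.0527|B|$ when $|A+B|\le p-9(r+3)$.
- Grynkiewicz [7, Theorem 21.8] proved it for $r\le cp-1.2$, where $c=1.4\cdot10^{-63951}$ (the constant as corrected in [8]).

Our main result is the following.

**Theorem 2.** *Let $A,B\subset G$ be nonempty, with $A+B\ne G$ and $|A+B|=|A|+|B|+r$. Put $C=-(G\setminus(A+B))$. Suppose that each of $A,B,C$ has at least $r+3$ elements, and that no two of them with exactly $r+3$ elements are translates of each other. If*
$$r+3\le p/19,$$
*then there are progressions $P_A\supseteq A$, $P_B\supseteq B$, $P_C\supseteq C$ with a common difference such that*
$$|P_A|\le|A|+r+1,\qquad |P_B|\le|B|+r+1,\qquad |P_C|\le|C|+r+1.$$

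The case $r=-1$ of the conjectures is Vosper's theorem. Theorem 2 therefore establishes both [4, Conjecture 4.2] and [8, Conjecture 1.2] in the whole range $r+3\le p/19$. It also improves the constant $0.01$ above to $1/9$.

**Corollary 3.** *Let $A,B\subset G$ be nonempty, with $|A|\ge|B|$ and $A+B\neq G$. The conclusion of Theorem 2 holds whenever*
$$|A+B|=|A|+|B|+r\le\min\{|A|+\tfrac{10}{9}|B|-3,\ p-r-3\}.$$

*Deduction of Theorem 1 and Corollary 3.* For Theorem 1 take $B=\pm A$. Then $r+4\le|A|\le p/19$ and $|C|>|A|$, so Theorem 2 applies. The complement of $-P_C$ is a progression in $A+B$ with at least $2|A|-1$ terms.

For Corollary 3 we may assume $r\ge0$, by Vosper's theorem. We have $|A|,|B|\ge9(r+3)$ and $|C|\ge r+3$. Hence $p=|A|+|B|+r+|C|\ge20(r+3)-3\ge19(r+3)$, and Theorem 2 applies. ∎

Together with Vosper's theorem, Theorem 2 contains every result listed above. It does not settle the full conjecture, which extends to $r\approx p/4$. An example in [4] (see [8, Example 6]) shows that $1/19$ cannot be replaced by a constant larger than $1/4$. Also, for $A=B$ and doubling constants around $2.2$ to $2.3$, the flexible versions of Freiman's argument in [3, Theorems 1.4 and 2.1] reach slightly larger $r$, up to about $0.065p$.

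**Method.** Freiman's method, used in [3, 4, 12, 13, 15], deduces from a large Fourier coefficient that a large *part* of $A$ lies in a half circle. Discarding the rest of $A$ costs a factor in the doubling constant. Green and Ruzsa keep the whole set, but need a Fourier coefficient of nearly maximal size.

Our main new tool, Lemma 6, places the *whole* set in a half circle using only moderately large Fourier coefficients of a summand and of the sumset. We apply it to a minimal counterexample.

To study that counterexample we use the union–intersection transform of Kemperman [11], in the spirit of Hamidoune's isoperimetric method [9] and its applications in [8, 16]. The language of trios comes from [2]. Combining the Katz–Koester inclusion [10] with Parseval's identity in this problem is an idea of Lev and Shkredov [13]. Where they use the Cauchy–Davenport theorem, minimality gives us a stronger inequality.

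## 2. Preliminaries

We use three known results.

**Cauchy–Davenport theorem.** *If $A,B\subset G$ are nonempty, then $|A+B|\ge\min\{p,|A|+|B|-1\}$.*

**Vosper's theorem** [17]. *If $A,B\subset G$ satisfy $|A|,|B|\ge2$ and $|A+B|=|A|+|B|-1\le p-2$, then $A$ and $B$ are progressions with a common difference.*

**The $3k-4$ theorem in $\mathbb Z$** (Freiman, Lev–Smeliansky [14], Stanchescu, Bardaji–Grynkiewicz [1]; see [7, Chapter 7] or [3, Theorem 2.2]). *Let $A,B\subset\mathbb Z$ be finite and nonempty, with $|A+B|=|A|+|B|+r$. Suppose that $r\le\min\{|A|,|B|\}-3-\delta$, where $\delta=1$ if $A$ is a translate of $B$ and $\delta=0$ otherwise. Then there are progressions $P_A\supseteq A$, $P_B\supseteq B$ and $P\subseteq A+B$ with a common difference such that $|P_A|\le|A|+r+1$, $|P_B|\le|B|+r+1$ and $|P|\ge|A|+|B|-1$.*

A *trio* is a triple $(A,B,C)$ of nonempty subsets of $G$ with $0\notin A+B+C$. Its *defect* is
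$$g=p+1-|A|-|B|-|C|.$$
Since $A+B$ misses $-C$, we have
$$|A+B|\le p-|C|=|A|+|B|+g-1. \tag{1}$$
In particular $g\ge0$, by Cauchy–Davenport. We call a trio

- *admissible* if each of its sets has at least $g+2$ elements, and no two of its sets with exactly $g+2$ elements are translates of each other;
- *structured* if its sets lie in three progressions with a common difference, each having at most $g$ more elements than the set it covers.

These notions do not depend on the order of the three sets. The trio in Theorem 2 has defect $r+1$, so it suffices to prove the following.

**Theorem 4.** *Every admissible trio whose defect satisfies $19(g+2)\le p$ is structured.*

**Lemma 5.** *Let $(A,B,C)$ be an admissible trio of defect $g$. It is structured in each of the following cases.*

1. *$A$ and $B$ lie in progressions $P,Q$ with a common difference and $|P|+|Q|\le p+1$.*
2. *There is an admissible structured trio $(A',B',C')$ with $A\subseteq A'$ and $B\subseteq B'$.*
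3. *$g=0$.*

*Proof.* In case 1, dilate so that the common difference is $1$. Lift $P,Q$ to intervals of integers, and let $\tilde A,\tilde B$ be the corresponding lifts of $A,B$. The sum of the two intervals has at most $p$ elements, so reduction modulo $p$ is injective on $\tilde A+\tilde B$.

By (1) and admissibility, the $3k-4$ theorem in $\mathbb Z$ applies to $\tilde A,\tilde B$, with $r\le g-1$. Reduce the resulting progressions modulo $p$. Their difference stays nonzero, by the injectivity just noted. We obtain the required progressions covering $A$ and $B$, and a progression in $A+B$ with at least $|A|+|B|-1$ terms. The complement of the latter is a progression with the same difference. It contains $-C$ and has at most $|C|+g$ terms.

In case 2, let $g'$ be the defect of $(A',B',C')$. The progressions covering $A'$ and $B'$ have total size at most $|A'|+|B'|+2g'=p+1-|C'|+g'<p$, so case 1 applies.

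In case 3, (1) and Vosper's theorem show that $A,B$ are progressions with a common difference, so case 1 applies again. ∎

For $U\subseteq G$, a character $\chi$ of $G$, and $t\in G$, write
$$\widehat U(\chi)=\sum_{u\in U}\chi(u),\qquad \rho_U(t)=|U\cap(U+t)|.$$
Then $\sum_t\rho_U(t)=|U|^2$, and Parseval's identity gives
$$\frac1p\sum_{\chi\ne1}|\widehat U(\chi)|^2=|U|\Big(1-\frac{|U|}p\Big),\qquad 
\sum_t\rho_U(t)\rho_V(t)=\frac1p\sum_\chi|\widehat U(\chi)|^2|\widehat V(\chi)|^2. \tag{2}$$

## 3. The half-circle lemma

**Lemma 6.** *Let $U,V,S\subseteq G$ be nonempty with $U+V\subseteq S$, and let $\chi$ be a character. If $\chi(V)$ is not contained in an open half of the unit circle, then*
$$|\widehat U(\chi)|+|\widehat S(\chi)|\le|S|-|U|.$$

*Proof.* By hypothesis, $0$ lies in the convex hull of $\chi(V)$. Choose weights $\lambda_v\ge0$ for $v\in V$ with $\sum_v\lambda_v=1$ and $\sum_v\lambda_v\chi(v)=0$. Choose complex numbers $\omega,\eta$ of modulus $1$ with $\omega\widehat U(\chi)=|\widehat U(\chi)|$ and $\eta\widehat S(\chi)=|\widehat S(\chi)|$. The functions
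$$f(z)=1+\operatorname{Re}(\omega\chi(z)),\qquad h(z)=1-\operatorname{Re}(\eta\chi(z))$$
are nonnegative, and for every $z\in G$ they satisfy
$$\sum_v\lambda_vf(z-v)=\sum_v\lambda_vh(z+v)=1.$$
Since $U+v\subseteq S$ for each $v\in V$, we obtain
$$\begin{aligned}
|U|+|\widehat U(\chi)|=\sum_{u\in U}f(u)&=\sum_v\lambda_v\sum_{u\in U}f(u)h(u+v)\\
&\le\sum_v\lambda_v\sum_{z\in S}f(z-v)h(z)=\sum_{z\in S}h(z)=|S|-|\widehat S(\chi)|.\qquad∎
\end{aligned}$$

We will combine this with an elementary inequality.

**Lemma 7.** *Let $1\le L\le2$, and let $x,y,s\ge0$ satisfy $s+\min\{x,y\}\le M$. Then*
$$x^2(s^2-Lx^2)+y^2(s^2-Ly^2)\le\frac{M^2s^2}{4L}.$$

*Proof.* By symmetry assume $s+x\le M$. We have the identity
$$s^2(s+x)^2-4L\big[x^2(s^2-Lx^2)+y^2(s^2-Ly^2)\big]=(s^2-2Ly^2)^2+x\big[2s^3+4L^2x^3-(4L-1)s^2x\big].$$
By the AM–GM inequality, $s^3+s^3+4L^2x^3\ge(108L^2)^{1/3}s^2x$. Also $(4L-1)^3\le(7L/2)^3\le108L^2$. So the right side of the identity is nonnegative. ∎

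## 4. A minimal counterexample

Suppose that Theorem 4 fails for $p$. Among all admissible trios in $G$ that are not structured, take those of least defect $g$. Among these, choose one whose largest set is as large as possible. Denote it by $(X,Y,Z)$, with
$$a=|X|\le b=|Y|\le c=|Z|.$$
Then $19(g+2)\le p$, and $g\ge1$ by Lemma 5(3). Put
$$n=g+2,\qquad L=2-\frac1{n-1},\qquad S=G\setminus(-Z),\qquad\sigma=|S|=a+b+n-3.$$
Thus $3\le n\le a$, $p\ge19n$ and $X+Y\subseteq S$. Also $3/2\le L<2$ and $g=(L-1)(n-1)$.

Call a trio an *improvement* if it has the following three properties:

- it is admissible;
- two of its sets contain, respectively, two of the sets $X,Y,Z$;
- either its defect is less than $g$, or its defect equals $g$ and one of its sets has more than $c$ elements.

No improvement exists. Indeed, it would be structured by our extremal choice, and then $(X,Y,Z)$ would be structured by Lemma 5(2).

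**Lemma 8.** *Let $(U,V)$ be $(X,Y)$ or $(Y,X)$, and let $t\ne0$ satisfy $\rho_U(t)\ge1$. Then*
$$\rho_U(t)\le n\qquad\text{and}\qquad\rho_S(t)\ge|V|+L(\rho_U(t)-1).$$

*Proof.* Write $\rho=\rho_U(t)$, and put
$$i=|U|-\rho,\qquad j=c-\rho_Z(t)=\sigma-\rho_S(t).$$
Since $p$ is prime and $Z$ is a nonempty proper subset of $G$, we have $j\ge1$. Consider
$$\mathcal T^-=\big(U\cap(U+t),\ V,\ Z\cup(Z-t)\big),\qquad
\mathcal T^+=\big(U\cup(U+t),\ V,\ Z\cap(Z-t)\big).$$
In each triple, the sum of the three sets lies in $U+V+Z$ and so avoids $0$. Hence $\mathcal T^-$ is a trio, with sizes $\rho,|V|,c+j$ and defect
$$g^-=g+i-j=\rho_S(t)-|V|-\rho+1. \tag{3}$$
If $j<c$, then $\mathcal T^+$ is a trio, with sizes $|U|+i,|V|,c-j$ and defect $g^+=g-i+j$.

Suppose that $\rho\ge g+3$. If $i\le j$, then $g^-\le g$, and the sizes in $\mathcal T^-$ are at least $g+3,g+2,g+3$. As $c+j>c$, this trio is an improvement. If $i>j$, then $g^+<g$ and $c-j>|U|-i=\rho$. All sets in $\mathcal T^+$ then have at least $g+2\ge g^++3$ elements, so $\mathcal T^+$ is an improvement. Both cases are impossible, so $\rho\le n$.

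Next suppose that $g^-<\min\{g,\rho-1\}$. Then all sets in $\mathcal T^-$ have at least $g^-+3$ elements, and $\mathcal T^-$ is an improvement. This is impossible, so
$$g^-\ge\min\{g,\rho-1\}\ge\frac{g}{n-1}(\rho-1)=(L-1)(\rho-1),$$
where the second inequality uses $\rho\le n$. Substituting in (3) completes the proof. ∎

**Lemma 9.** *We have $b\le a+n$ and $b<5n/2$.*

*Proof.* The sum $\sum_t\rho_X(t)\rho_Y(t)$ counts the solutions of $x+y=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$. By Cauchy–Schwarz it is at least $a^2b^2/\sigma$. By Lemma 8 it is at most $ab+n(a^2-a)$. Therefore
$$a\le\frac{a+b+n-3}{b}\cdot\frac{b+(a-1)n}{b}. \tag{4}$$

For fixed $a$ and $n$, the right side decreases in $b$. At $b=a+n+1$ the first numerator is $2(b-2)$. The second is $a(n+1)+1$, which is at most $a(b+2)/2$ because $b\ge2n+1$ and $a\ge2$. So (4) fails at this value of $b$ and at all larger values. Hence $b\le a+n$.

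If $n\le2b/5$, then (4) gives $25ab\le(5a+7b-15)(2a+3)$, that is,
$$(11a-21)b\le10a^2-15a-45.$$
Since $b\ge a\ge3$, this implies $a^2-6a+45\le0$, which is impossible. ∎

## 5. Proof of Theorem 4

We estimate the quantity
$$\Sigma=\sum_{U=X,Y}\ \sum_{t\in G}\rho_U(t)\big(\rho_S(t)-L\rho_U(t)\big)$$
in two ways. (The outer sum has two terms even if $X=Y$.) Define
$$\begin{aligned}
M&=\sigma-a=b+n-3,\\
E&=ab(a+b)-L(a^2+b^2)-(L-1)\big[a(a-n)+b(b-n)\big],\\
R&=(a^2+b^2)\sigma^2-L(a^4+b^4),\\
W&=M^2\sigma/(4L).
\end{aligned}\tag{5}$$

**Lower bound.** Separate the term $t=0$ and apply Lemma 8 to the other terms. The contribution of $U=X$ is at least
$$a(\sigma-La)+(a^2-a)(b-L)=a^2(b-L)-(L-1)a(a-n).$$
The same holds for $U=Y$ with $a$ and $b$ interchanged. Hence $\Sigma\ge E$.

**Upper bound.** By (2),
$$\Sigma=\frac1p\sum_\chi\ \sum_{U=X,Y}|\widehat U(\chi)|^2\Big(|\widehat S(\chi)|^2-L|\widehat U(\chi)|^2\Big).$$
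The trivial character contributes $R/p$.

Let $\chi\ne1$. The preimage under $\chi$ of an open half circle is a progression with at most $(p+1)/2$ terms, whose difference depends only on $\chi$. By Lemma 5(1), at least one of $\chi(X),\chi(Y)$ is therefore contained in no open half circle. Since $\sigma-b\le\sigma-a=M$, Lemma 6 gives
$$|\widehat S(\chi)|+\min\{|\widehat X(\chi)|,|\widehat Y(\chi)|\}\le M.$$
Lemma 7 and (2) now yield
$$E\le\Sigma\le\frac Rp+\frac{M^2}{4L}\cdot\frac1p\sum_{\chi\ne1}|\widehat S(\chi)|^2=\frac Rp+W\Big(1-\frac\sigma p\Big). \tag{6}$$

By Lemma 9, this contradicts the following inequality, whose proof in Section 6 completes the proof of Theorem 4.

**Lemma 10.** *Let $n,a,b,p$ be real numbers with $n\ge3$, $p\ge19n$ and*
$$n\le a\le b\le\min\{a+n,\ 5n/2\}. \tag{7}$$
*Put $L=2-1/(n-1)$ and $\sigma=a+b+n-3$, and define $M,E,R,W$ by (5). Then*
$$\Phi:=E-\frac Rp-W\Big(1-\frac\sigma p\Big)>0.$$

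The constant $19$ comes from the case $a=b=n\to\infty$. There, with $\mu=n/p$, inequality (6) becomes $2\le14\mu+\frac32(1-3\mu)$, that is, $\mu\ge1/19$.

## 6. Proof of Lemma 10

Put $q=n-1$ and $\varepsilon=1/q$. Then $0<\varepsilon\le1/2$ and $L=2-\varepsilon$. Note also that $\sigma<6n<p$.

### Step 1: reduction to $a=n$

Fix $n$, $p$ and $d=b-a$, and regard all quantities as functions of $m=a+b$. Primes denote derivatives in $m$, so $a'=b'=M'=\frac12$ and $\sigma'=1$. We show that $\Phi'>0$ throughout the region (7). In that region $m\le\sigma\le3m/2$, and $\kappa=m/n$ lies in $[2,5]$.

First,
$$E=\frac{m(m^2-d^2)}4-\frac{(2L-1)(m^2+d^2)}2+(L-1)nm.$$
Since $2\varepsilon m\ge4$, it follows that
$$E'=\frac{3m^2-d^2}4-3m+2\varepsilon m+(L-1)n\ge\frac{3(m-2)^2-d^2}4.$$
We have $\sigma=(m-2)+q$ and $m-2\ge\kappa q$, so $(m-2)/\sigma\ge\kappa/(\kappa+1)$. Also $d\le n\min\{1,\kappa-2\}$ and $\sigma\ge\kappa n$. Hence
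$$\frac{E'}{\sigma^2}\ge\psi(\kappa):=\frac34\Big(\frac\kappa{\kappa+1}\Big)^2-\frac{\min\{1,\kappa-2\}^2}{4\kappa^2}. \tag{8}$$

Second, $a^4+b^4=(m^4+6m^2d^2+d^4)/8$, so
$$R'=m\sigma^2+m\Big(m\sigma-\frac{Lm^2}2\Big)+d^2\Big(\sigma-\frac{3Lm}2\Big)\le m\sigma^2\Big(1+\frac1{2L}\Big)\le\frac43m\sigma^2. \tag{9}$$

Third, $\sigma\le2a+2n-3\le a(4n-3)/n$, so $M/\sigma=1-a/\sigma\le3/(4+\varepsilon)$. Therefore
$$\frac{W'}{\sigma^2}=\frac{M(\sigma+M)}{4L\sigma^2}\le\frac{3(7+\varepsilon)}{4(32-6\varepsilon^2-\varepsilon^3)}\le\frac15.$$
It follows that
$$\Big(W\big(1-\tfrac\sigma p\big)\Big)'\le W'\big(1-\tfrac\sigma p\big)\le\frac{\sigma^2}5\big(1-\tfrac mp\big). \tag{10}$$

Combining (8), (9) and (10) with $m/p\le\kappa/19$ gives
$$\frac{\Phi'}{\sigma^2}\ge\psi(\kappa)-\frac15-\frac{17\kappa}{285}\ge\psi(\kappa)-0.2-0.06\kappa.$$
The function $(\kappa/(\kappa+1))^2$ is concave on $[2,5]$. The function $(1-2/\kappa)^2$ is convex on $[2,3]$, and $\kappa^{-2}$ is convex on $[3,5]$. So $\psi$ is concave on each of $[2,3]$ and $[3,5]$, and it suffices to check the endpoints:
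$$\psi(2)=\tfrac13>0.32,\qquad\psi(3)=\tfrac{27}{64}-\tfrac1{36}>0.38,\qquad\psi(5)=\tfrac{25}{48}-\tfrac1{100}>0.5.$$

Thus $\Phi'>0$. Decreasing $a$ and $b$ by the same amount until $a=n$ preserves (7) and does not increase $\Phi$. We may therefore assume $a=n$.

### Step 2: the case $a=n$

Write $b=n+uq$, so that $0\le u\le1+\varepsilon\le3/2$. Then
$$a/q=1+\varepsilon,\qquad b/q=1+\varepsilon+u,\qquad\sigma/q=3+u,\qquad M/q=L+u.$$
Substitution in (5) gives
$$\begin{aligned}
E/q^3={}&(2+2\varepsilon+2\varepsilon^3+2\varepsilon^4)+(3+\varepsilon+\varepsilon^2+3\varepsilon^3)u+(1-2\varepsilon+2\varepsilon^2)u^2,\\
R/q^4={}&(14+22\varepsilon+2\varepsilon^2-4\varepsilon^3+4\varepsilon^4+2\varepsilon^5)+(22+22\varepsilon+4\varepsilon^3+4\varepsilon^4)u\\
&+(11-2\varepsilon+2\varepsilon^2+6\varepsilon^3)u^2+(-2\varepsilon+4\varepsilon^2)u^3-(1-\varepsilon)u^4.
\end{aligned}$$
Since $1/L\le(1+\varepsilon)/2$, we have
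$$8W/q^3\le K(3+u),\qquad\text{where } K=4-2\varepsilon+4u+(1+\varepsilon)u^2.$$
As $1-\sigma/p>0$, this gives
$$8\Phi/q^3\ge D-\frac qpN,$$
where $D=8E/q^3-K(3+u)$ and $N=8R/q^4-K(3+u)^2$. Explicitly,
$$\begin{aligned}
D={}&(4+22\varepsilon+16\varepsilon^3+16\varepsilon^4)+(8+10\varepsilon+8\varepsilon^2+24\varepsilon^3)u\\
&+(1-19\varepsilon+16\varepsilon^2)u^2-(1+\varepsilon)u^3,\\
N={}&(76+194\varepsilon+16\varepsilon^2-32\varepsilon^3+32\varepsilon^4+16\varepsilon^5)+(116+188\varepsilon+32\varepsilon^3+32\varepsilon^4)u\\
&+(51-23\varepsilon+16\varepsilon^2+48\varepsilon^3)u^2+(-10-22\varepsilon+32\varepsilon^2)u^3+(-9+7\varepsilon)u^4.
\end{aligned}$$
Because $0<q/p\le1/(19(1+\varepsilon))$, it suffices to prove that
$$D>0\qquad\text{and}\qquad F:=19(1+\varepsilon)D-N>0.$$

For $0\le u\le3/2$,
$$D\ge4+8u+u^2-u^3+\varepsilon(22+10u-19u^2-u^3)\ge4+7u+\varepsilon(22-21u).$$
The last expression is linear in $\varepsilon$ and positive at $\varepsilon=0$ and at $\varepsilon=1/2$. So $D>0$.

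Next,
$$F=F_0+\varepsilon F_1+\varepsilon^2F_2+\varepsilon^3F_3+\varepsilon^4(576+424u)+288\varepsilon^5,$$
where
$$\begin{aligned}
F_0&=u\big(36-32u-9u^2(1-u)\big),\\
F_1&=300+154u-319u^2-16u^3-7u^4,\\
F_2&=402+342u-73u^2-51u^3,\\
F_3&=336+576u+256u^2.
\end{aligned}$$
Both $F_1$ and $F_2$ are concave for $u\ge0$, and
$$F_1(0)=300,\quad F_1(1)=112,\quad F_1(\tfrac32)>-277,\qquad F_2(0)=402,\quad F_2(\tfrac32)>578.$$
In particular, $F_2\ge402$ on $[0,3/2]$.

If $0\le u\le1$, then $F_0\ge u(4-\frac94)\ge0$ and $F_1\ge112$, so $F>0$.

If $1\le u\le1+\varepsilon$, then
$$F_0\ge-32u(u-1)\ge-48\varepsilon,\qquad F_1\ge112-778(u-1)\ge112-778\varepsilon,\qquad F_3\ge1168.$$
Therefore
$$F\ge\varepsilon\,(64-376\varepsilon+1168\varepsilon^2)>0,$$
because $376^2<4\cdot64\cdot1168$.

This proves Lemma 10, and with it Theorems 4, 2 and 1 and Corollary 3. ∎

## References

1. I. Bardaji and D. J. Grynkiewicz, *Long arithmetic progressions in small sumsets*, Integers 10 (2010).
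2. T. Boothby, M. DeVos and A. Montejano, *A new proof of Kemperman's theorem*, Integers 15 (2015).
3. P. Candela, D. González-Sánchez and D. J. Grynkiewicz, *On sets with small sumset and m-sum-free sets in Z/pZ*, arXiv:1909.07967.
4. P. Candela, O. Serra and C. Spiegel, *A step beyond Freiman's theorem for set addition modulo a prime*, arXiv:1805.12374.
5. G. A. Freiman, *Inverse problems in additive number theory. Addition of sets of residues modulo a prime*, Dokl. Akad. Nauk SSSR 141 (1961), 571–573.
6. B. Green and I. Z. Ruzsa, *Sets with small sumset and rectification*, Bull. London Math. Soc. 38 (2006), 43–52.
7. D. J. Grynkiewicz, *Structural Additive Theory*, Springer, 2013.
8. D. J. Grynkiewicz, *The 3k−4 theorem modulo a prime: high density for A+B*, Mathematika 71 (2025); numbering as in arXiv:2402.15028.
9. Y. O. Hamidoune, *An isoperimetric method in additive theory*, J. Algebra 179 (1996).
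10. N. H. Katz and P. Koester, *On additive doubling and energy*, SIAM J. Discrete Math. 24 (2010).
11. J. H. B. Kemperman, *On complexes in a semigroup*, Indag. Math. 18 (1956).
12. V. F. Lev and O. Serra, *Towards 3n−4 in groups of prime order*, Electron. J. Combin. 30(2) (2023), P2.48.
13. V. F. Lev and I. D. Shkredov, *Small doubling in prime-order groups: from 2.4 to 2.6*, arXiv:1912.03483.
14. V. F. Lev and P. Y. Smeliansky, *On addition of two distinct sets of integers*, Acta Arith. 70 (1995), 85–91.
15. Ø. J. Rødseth, *On Freiman's 2.4-theorem*, Skr. K. Nor. Vidensk. Selsk. (2006), no. 4, 11–18.
16. O. Serra and G. Zémor, *Large sets with small doubling modulo p are well covered by an arithmetic progression*, Ann. Inst. Fourier 59 (2009), 2043–2060.
17. A. G. Vosper, *The critical pairs of subsets of a group of prime order*, J. London Math. Soc. 31 (1956), 200–205.
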